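\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{Conditioned stable L\'evy processes in cones and\\ Lamperti--Kiu representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caballero and Chaumont found the Lamperti representation of a stable process killed, conditioned to stay, or conditioned to be absorbed at 0, in the half-line. We study these three transformations for a general strictly $\alpha$-stable process in $\R^d$ and a general open cone, under an irreducibility assumption. We obtain the tail $h(x)t^{-\beta/\alpha}$ of the exit time with a polynomial error term, construct both conditioned processes, and compute the generators of the underlying Markov additive processes. These results hold whenever $\beta<\alpha$, and in particular in every open cone if the L\'evy measure has full support. They also hold, whatever the value of $\beta$, for polyhedral cones and finitely many jump directions, which yields independent stable processes conditioned to stay ordered. The threshold is sharp: for each $\alpha\in(0,2)$ we give an example with $\beta=\alpha$ in which the process cannot be conditioned to stay in the cone.\\

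\noindent{\sc Key words and phrases}: Self-similar Markov processes, Markov additive processes, stable processes in cones, Yaglom limit, Weyl chamber.\\

\noindent MSC 2020 subject classifications: 60G18, 60G52, 60J45.
\end{abstract}

\section{Introduction and preliminary results}

We work on the space of paths in $\R^d$ which are c\`adl\`ag before their lifetime $\zeta$ and then stay at a cemetery point, where all functions vanish. The canonical process is $X$ and its filtration is $(\mathcal F_t)$. A strong Markov process $(X,\p_x)$ in $\R^d\setminus\{0\}$ is self-similar with index $\alpha$ (an ssMp) if $(cX_{c^{-\alpha}t})_{t\ge0}$ has law $\p_{cx}$ under $\p_x$, for all $c>0$. Let $\varsigma$ be the inverse of $t\mapsto\int_0^t|X_s|^{-\alpha}ds$. Then
\begin{equation}\label{lamp}
(\xi_t,\Theta_t)=\big(\log|X_{\varsigma(t)}|,\;X_{\varsigma(t)}/|X_{\varsigma(t)}|\big)
\end{equation}
is a Markov additive process (MAP). This is the Lamperti--Kiu representation \cite{La,CPR,ACGZ}. For a positive process, $\xi$ is a L\'evy process.

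Caballero and Chaumont \cite{CC} computed the generator of $\xi$ for three processes derived from a real stable process: the process killed when it leaves $(0,\infty)$, and its Doob transforms by $x^{\alpha\rho}$ and $x^{\alpha\rho-1}$, where $\rho=P_0(X_1<0)$. These transforms are the processes conditioned to stay positive and to hit 0 continuously \cite{Ch}. The book \cite{KP} describes the theory which grew out of this computation.

In higher dimensions the half-line becomes a cone, and the existence of the two harmonic functions is the main difficulty. Following Ba\~nuelos and Bogdan \cite{BB}, Bogdan, Palmowski and Wang \cite{BPW} found the tail of the exit time and the Yaglom limit for isotropic processes in Lipschitz cones. In that setting Kyprianou, Rivero and Satitkanitkul \cite{KRS} constructed both conditioned processes and described their MAPs. They pointed to conditioning in a Weyl chamber as an outstanding problem. The tail and the Yaglom limit were extended to $\kappa$-fat cones in \cite{BKLP}, and then by Le\.zaj \cite{Le} to spectral measures with a density bounded above and away from zero. All these works use the boundary Harnack principle, and the absorbed process is studied in \cite{KRS} through the Riesz--Bogdan--\.Zak inversion. Neither tool is available for a general spectral measure. For independent coordinates, the MAP of the process killed outside the orthant is computed in \cite{KMR}.

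We ask whether the picture of \cite{CC} holds for every strictly stable process and every cone in which it is irreducible. Section \ref{tail} gives the tail of the exit time when the exponent $\beta$ defined in (\ref{beta}) is less than $\alpha$, and in two other situations. For an arbitrary cone, this settles every case except the one where the support of the spectral measure meets the boundary of the cone but not the cone itself. Much of that remaining case is settled for polyhedral cones. Section \ref{three} constructs the three ssMp's and identifies their MAPs. Section \ref{counter} shows that in the remaining case the answer can be negative, already when $\beta=\alpha$. We do not have a necessary and sufficient condition in that case. Nor do we claim the estimates which are uniform up to the boundary that \cite{BPW,BKLP,Le} obtain under their stronger hypotheses.

We pass to a killed Ornstein--Uhlenbeck semigroup, an idea which goes back to Breiman \cite{Br} and is used for cones in \cite{BKLP,Le}. The use of a principal eigenvalue and of Lyapunov functions is familiar from persistence and quasi-stationarity \cite{AMZ,CV}. The new points are the strict inequality of Lemma \ref{strict} for general cones, the Lyapunov functions for polyhedral cones, the construction of the absorbed process without inversion, and the counterexamples.\\

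From now on, $(X,P_x)$ is a strictly stable L\'evy process in $\R^d$ with index $\alpha\in(0,2)$. Its generator and L\'evy measure are
\begin{gather*}
\mathcal Af(x)=\langle a,\nabla f(x)\rangle+\int\big[f(x+z)-f(x)-\langle z,\nabla f(x)\rangle\ind_{\{|z|<1\}}\big]\nu(dz),\\
\nu(A)=\int_{\mathbb S^{d-1}}\sigma(d\theta)\int_0^\infty\ind_A(r\theta)\,r^{-1-\alpha}dr .
\end{gather*}
With $b=\int\theta\,\sigma(d\theta)$, we have $a=b/(1-\alpha)$ if $\alpha\ne1$, while $b=0$ and $a$ is arbitrary if $\alpha=1$. As subordinators are excluded in \cite{CC}, we assume that \emph{no projection $\langle u,X\rangle$, $u\neq0$, has monotone paths}. Then $\sigma$ is not carried by a hyperplane, and under $P_0$ the variable $X_t$ has a bounded continuous density $p_t(z)=t^{-d/\alpha}p_1(t^{-1/\alpha}z)$, see \cite{Sa}. Recall also that $P_0(\sup_{s\le t}|X_s|>r)\le Ctr^{-\alpha}$. The letters $c,C$ denote positive constants which may change, and a hat refers to the dual process $-X$.

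A cone is a nonempty open set $\Gamma\subset\R^d\setminus\{0\}$ which is invariant under dilations. Put $T=\inf\{t:X_t\notin\Gamma\}$ and $P_t^\Gamma f(x)=E_x(f(X_t);T>t)$. Our second standing assumption is irreducibility:
\begin{equation}\label{irr}
P_t^\Gamma\ind_U(x)>0\quad\mbox{for all $t>0$, $x\in\Gamma$ and nonempty open sets $U\subset\Gamma$.}
\end{equation}

The Poisson structure of the jumps gives the following \emph{insertion rule}. Let $\nu(A)<\infty$, and let $G$ be an event on which $X$ has no jump belonging to $A$ during $[0,t]$. The paths obtained from those of $G$ by inserting one such jump during $[0,t]$ form an event of probability $t\nu(A)P_x(G)$.

\begin{lemma}\label{basic}
{\rm(i)} $P_0(\sup_{s\le t}|X_s-sv|<\eps)>0$ for all $v\in\R^d$ and $t,\eps>0$.

\noindent{\rm(ii)} Condition $(\ref{irr})$ holds if $\Gamma$ is connected, or if $\sigma$ has full support.

\noindent{\rm(iii)} Under $(\ref{irr})$, $P_t^\Gamma$ has a continuous positive density $p_t^\Gamma(x,y)=\hat p_t^\Gamma(y,x)\le Ct^{-d/\alpha}$ on $\Gamma\times\Gamma$.
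\end{lemma}
\begin{proof}
Part (i) is a classical support argument, compare \cite{Si}. Write $X_s=M_s+sb_\delta+J_s$, where $J$ sums the jumps of size at least $\delta$ and $M$ is a martingale. As $\delta\to0$, $M\to0$ uniformly on $[0,t]$ in probability. Let $\mathcal C$ be the convex cone generated by $\supp\sigma$. Since $\sigma$ is not carried by a hyperplane, $b$ is interior to $\mathcal C$. If $\alpha\le1$, our assumption gives $\mathcal C=\R^d$. If $\alpha>1$, then $-b_\delta=\delta^{1-\alpha}b/(\alpha-1)$. In both cases, for small $\delta$, the vector $v-b_\delta$ is a nonnegative combination of $d$ points $\theta_i\in\supp\sigma$. By prescribing jumps close to $2\delta\theta_i$ at nearly regular times, we see that $\sup_{s\le t}|J_s-s(v-b_\delta)|\le C\delta$ with positive probability. As $M$ and $J$ are independent, (i) follows. For (ii), follow a polygonal line in $\Gamma$ in the first case. In the second case use (i) with $v=0$ and insert one jump.

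(iii) The measure $P_t^\Gamma(x,\cdot)$ has a density $q_t(x,\cdot)\le\|p_t\|_\infty$. It differs by at most $P_x(T\le s)$ from $\int p_s(z-x)P^\Gamma_{t-s}(z,\cdot)dz$, which is continuous in $x$ in total variation. Letting $s\to0$, we see that $x\mapsto q_t(x,\cdot)$ is continuous from $\Gamma$ to $L^1$. Hence $p^\Gamma_{2t}(x,y)=\int q_t(x,z)\hat q_t(y,z)dz$ is continuous. By Hunt's switching identity \cite[Chap.~II]{Be}, it is a density for both semigroups. Moreover
\[p_{2t}(y-x)-p_{2t}^\Gamma(x,y)\le\|p_t\|_\infty\big(P_x(T\le t)+\hat P_y(T\le t)\big).\]
Taking $x=y-t^{1/\alpha}z$ with $p_2(z)>0$, we find that $p^\Gamma_{2t}(\cdot,y)$ is positive on a nonempty open set for all small $t$. The Chapman--Kolmogorov equation and (\ref{irr}) give positivity everywhere.
\end{proof}

\section{Tail of first exit times from a cone}\label{tail}

The exponent of the cone is
\begin{equation}\label{beta}
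\beta=\sup\{\gamma\ge0:E_x(T^{\gamma/\alpha})<\infty\mbox{ for all }x\in\Gamma\}.
\end{equation}
We consider three hypotheses.
\begin{itemize}
\item[(H1)] $\beta<\alpha$.
\item[(H2)] $\supp\sigma\cap\overline\Gamma=\emptyset$.
\item[(H3)] $\Gamma=\{\ell_1>0,\dots,\ell_m>0\}$ for linear forms $\ell_i$, and there is $c_0>0$ such that $\sigma(-c_0<\ell_i<0)=0$ for all $i$.
\end{itemize}
The condition on $\sigma$ in (H3) holds whenever $\sigma$ has finite support. The exponent may then exceed $\alpha$: it is $d\alpha/2$ for independent symmetric coordinates in the orthant.

\begin{theorem}\label{thtail}
Hypothesis {\rm(H1)} holds whenever $\supp\sigma$ meets $\Gamma$. Under any one of {\rm(H1), (H2), (H3)}, there exist $\delta>0$, a continuous function $h:\Gamma\to(0,\infty)$ which is homogeneous of degree $\beta$ and bounded on the unit sphere, and a bounded, continuous, positive probability density $\varphi$ on $\Gamma$, with the following properties. With $\varphi_t(y)=t^{-(d+\beta)/\alpha}\varphi(t^{-1/\alpha}y)$, for all $x\in\Gamma$ and $s,t>0$,
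\begin{gather}
P_t^\Gamma h=h,\qquad\hat P_t^\Gamma\varphi_s=\varphi_{s+t},\qquad\int_\Gamma h\varphi_s=1,\label{inv}\\
\int_\Gamma|p_t^\Gamma(x,y)-h(x)\varphi_t(y)|\,dy\le C\big(|x|t^{-1/\alpha}\big)^{\beta+\delta},\label{main}\\
E_x\Big(\sup_{u\le s}|X_u|^\delta;\,T>t\Big)\le C|x|^\beta s^{\delta/\alpha}t^{-\beta/\alpha}\qquad\mbox{if }|x|^\alpha\le s\le t.\label{sup}
\end{gather}
\end{theorem}

In particular $P_x(T>t)=h(x)t^{-\beta/\alpha}(1+O(t^{-\delta/\alpha}))$, and the law of $t^{-1/\alpha}X_t$ given $T>t$ converges to $\varphi$ in total variation at a polynomial rate. The proof requires four lemmas. For $R\ge1$ put
\[Q_Rf(x)=E_x\big(f(X_{R^\alpha-1}/R);\,T>R^\alpha-1\big).\]
By scaling, $Q_RQ_{R'}=Q_{RR'}$. We write $t_n=2^{n\alpha}-1$ and $Y_n=2^{-n}X_{t_n}$. Then $Q=Q_2$ is the kernel of the chain $Y$, killed when $t_n\ge T$. If $B\subset\Gamma$ is a closed ball, then $\inf_BQ\ind_B>0$, so $\beta$ is finite.

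We call a Borel function $V:\R^d\to[1,\infty)$ a \emph{weight} if:
\begin{itemize}
\item[(W1)] $V(\lambda x)\le V(x)$ for $0<\lambda\le1$, and $V(x+z)\le e^{C|z|}V(x)$ for all $x,z$;
\item[(W2)] there is $\kappa\in[0,\alpha)$ such that, for $\nu$-a.e.\ $z$, $V(x+z)\le C(1+|z|)^\kappa V(x)$ whenever $x+z\in\Gamma$.
\end{itemize}
Let $B_V$ be the space of Borel functions on $\Gamma$ with finite norm $\|f\|_V=\sup|f|/V$.

\begin{lemma}\label{weight}
Let $V$ be a weight, $p>1$ and $p\kappa<\alpha$. Then $P^\Gamma_t(V^p)\le CV^p$ uniformly for bounded $t$, and
\begin{equation}\label{ui}
E_x\big(V(Y_N);\,|X_{t_N}-x|>M,\,T>t_N\big)\le C_NM^{-\alpha(1-1/p)}V(x).
\end{equation}
If $\gamma>0$ and $\tilde V=(1+|x|)^\gamma V$ is also a weight, then
\begin{equation}\label{drift}
\limsup_{|x|\to\infty}\frac{Q^N\tilde V(x)}{\tilde V(x)}\le2^{-N\gamma}\sup_\Gamma\frac{Q^NV}V.
\end{equation}
\end{lemma}
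\begin{proof}
Let $z_1,\dots,z_n$ be the jumps of size at least 1 before time $t$, and let $w_0,\dots,w_n$ be the increments of $X$ between them. On $\{T>t\}$,
\[V(X_t)\le V(x)\prod_{k=0}^ne^{C|w_k|}\prod_{k=1}^nC(1+|z_k|)^\kappa.\]
Given the jump times, the factors are independent. Their $p$-th moments are bounded, since a L\'evy process with bounded jumps has all exponential moments. As $n$ is a Poisson variable, the first claim follows. H\"older's inequality gives (\ref{ui}). Finally, $(1+|Y_N|)/(1+|x|)\to2^{-N}$ as $|x|\to\infty$, uniformly on $\{|X_{t_N}-x|\le M\}$. Together with (\ref{ui}) for $\tilde V$, this gives (\ref{drift}).
\end{proof}

\begin{lemma}\label{gap}
Suppose that a weight $V$ satisfies, for some $N\ge1$,
\begin{equation}\label{lyap}
\limsup_{|x|\to\infty}Q^NV(x)/V(x)<2^{-N\beta}.
\end{equation}
Then there are $\delta>0$, a positive $h\in B_V$, and a probability measure $\mu$ on $\Gamma$ with $\mu(V)<\infty$ and $\mu(h)=1$, such that $Q_Rh=R^{-\beta}h$, $\mu Q_R=R^{-\beta}\mu$ and
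\begin{equation}\label{spec}
\|R^\beta Q_Rf-\mu(f)h\|_V\le CR^{-\delta}\|f\|_V,\qquad R\ge1.
\end{equation}
In particular,
\begin{equation}\label{good}
Q^nV\le C2^{-n\beta}V,\qquad n\ge0.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{weight}, $Q_R$ is bounded on $B_V$, locally uniformly in $R$. Let $r$ be the spectral radius of $Q$. Since $P_x(T>t_n)\le\|Q^n\|V(x)$, we have $r\ge2^{-\beta}$. Write $Q^N=K+D$, where $K(x,dy)=\ind_{\{|x|\le L\}}Q^N(x,dy)\ind_{\{|y|\le L'\}}$. By (\ref{lyap}) and (\ref{ui}), we may choose $L$ and then $L'$ so that $\eta:=\|D\|<r^N$.

Suppose that $\|f_j\|_V\le1$ and that $f_j/V\to f/V$ weakly$^*$ in $L^\infty(\Gamma)$. Then $Q^Nf_j\to Q^Nf$ pointwise, with domination by $CV$. Since $K$ has a bounded density with bounded support, $KQ^Nf_j\to KQ^Nf$ in norm. So $KQ^N$ is compact. The identity
\begin{equation}\label{dec}
Q^{N(n+1)}=D^nQ^N+\sum_{k=0}^{n-1}D^kKQ^{N(n-k)}
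\end{equation}
then shows that the essential spectral radius of $Q$ is at most $\eta^{1/N}<r$. Thus the spectrum of $Q$ on the circle of radius $r$ consists of finitely many poles of the resolvent. Since $Q$ is positive, $r$ is one of them \cite[Chap.~V]{Sc}. Let $k$ be its order.

The operator $\Pi=\lim_{\lambda\downarrow r}(\lambda-r)^k(\lambda-Q)^{-1}$ is positive and nonzero, and $Q\Pi=\Pi Q=r\Pi$. Put $h=\Pi V$. Then $h\neq0$ and $Qh=rh$, so $h>0$ everywhere by Lemma \ref{basic}. Fix $x_0\in\Gamma$ and put $\mu(f)=\Pi f(x_0)$. This is a nonzero positive functional with $\mu Q=r\mu$. If $V\ge f_j\downarrow0$, then (\ref{dec}) gives $\limsup_j\mu(f_j)\le C(\eta/r^N)^n$ for every $n$. So $\mu$ is a measure, and $\mu(h)>0$. This forces $k=1$, since otherwise $\Pi h=0$.

Let $Qf=r\omega f$, with $|\omega|=1$ and $f\ne0$. Then $Q|f|\ge r|f|$, and integration against $\mu$ shows that equality holds at some point. As $Q$ has a positive density, $f$ has a.e.\ constant argument. The eigenvalue equation then gives $\omega=1$, and shows that $f$ is a multiple of an everywhere positive function. In particular $\mu(f)\neq0$. Applying this to $f-\mu(f)h/\mu(h)$, we see that $f$ is a multiple of $h$.

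Normalise by $\mu(1)=\mu(h)=1$. We have proved that $r^{-n}Q^n\to h\otimes\mu$ in operator norm, at a geometric rate. Hence $P_x(T>t_n)\sim h(x)r^n$, and $r=2^{-\beta}$. Since $Q_R$ commutes with $Q$, we have $Q_Rh=c(R)h$ and $\mu Q_R=c(R)\mu$. The function $c(R)=\mu(Q_R1)$ is multiplicative and monotone, so $c(R)=R^{-\beta}$. Writing $R=2^nR'$ with $1\le R'<2$ gives (\ref{spec}).
\end{proof}

\begin{lemma}\label{concl}
If some weight $V$ satisfies $(\ref{good})$, then there exist $\delta,h,\varphi$ as in Theorem $\ref{thtail}$.
\end{lemma}
\begin{proof}
Take $p$ as in Lemma \ref{weight}, and $\gamma>0$ with $\kappa+\gamma<\alpha$ and $\gamma p/(p-1)<\alpha$. Then $\tilde V=(1+|x|)^\gamma V$ is a weight. By (\ref{drift}) and (\ref{good}), it satisfies (\ref{lyap}) for large $N$. Apply Lemma \ref{gap} to $\tilde V$; we may assume that $\delta\le\gamma$.

By (\ref{spec}), $h(x)=\lim_tt^{\beta/\alpha}P_x(T>t)$ locally uniformly. So $h$ is continuous and homogeneous of degree $\beta$. The measure $\mu=2^\beta\mu Q$ has the bounded, continuous, positive density $\varphi(y)=2^{\beta+d}\int p^\Gamma_{t_1}(x,2y)\mu(dx)$. The eigenvalue equations now read as (\ref{inv}).

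For $|x|\le1$ and $t\ge0$, (\ref{spec}) gives
\[\|P_t^\Gamma(x,\cdot)-h(x)\varphi_{t+1}\|_1\le C(t+1)^{-(\beta+\delta)/\alpha}.\]
Apply this to $(2^{-1/\alpha}x,t/2)$ and rescale. We get the same bound with $\varphi_{t+2}$ in place of $\varphi_{t+1}$. Hence $\|\varphi_{t+1}-\varphi_t\|_1\le Ct^{-(\beta+\delta)/\alpha}$ for $t\ge1$. This proves (\ref{main}) for $|x|=1$ and $t\ge1$. The case $|x|=1$, $t<1$ is trivial, and scaling gives the rest.

For (\ref{sup}), let $|x|=1$ and $t_n\le t<t_{n+1}$. Put $F_j(y)=E_y(\sup_{u\le t_1}|X_u|^\delta;T>t_j)$. Clearly $F_0\le C\tilde V$. For $j\ge1$, the Markov property at $t_1$, (\ref{good}) and H\"older's inequality give
\[F_j(y)\le C2^{-j\beta}E_y\Big(V(X_{t_1})\sup_{u\le t_1}|X_u|^\delta;\,T>t_1\Big)\le C2^{-j\beta}\tilde V(y).\]
Since $\tilde V$ also satisfies (\ref{good}), the left side of (\ref{sup}) is at most
\[\sum_{k:\,t_k<s}2^{k\delta}Q^kF_{n-k}(x)\le C2^{-n\beta}\sum_{k:\,t_k<s}2^{k\delta}\le Cs^{\delta/\alpha}t^{-\beta/\alpha}.\qedhere\]
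\end{proof}

One big jump gives the weak inequality in the next lemma. Repeating such jumps makes it strict. For isotropic processes and $\Gamma'=\R^d$, the result is in \cite{BB}.

\begin{lemma}\label{strict}
Let $\Gamma'\supset\Gamma$ be either $\R^d$, with $\beta'=0$, or a cone with exponent $\beta'$ for which $\delta,h,\varphi$ exist as in Theorem $\ref{thtail}$. Suppose that there are $\eta>0$ and a compact set $A\not\ni0$ with $\nu(A)>0$ such that
\[\Gamma'+z=\Gamma'\quad\mbox{and}\quad\Gamma'\cap B(z,\eta)\subset\Gamma\qquad\mbox{for all }z\in A.\]
Then $\beta<\alpha+\beta'$.
\end{lemma}
\begin{proof}
We may assume that $|z|\ge2\eta$ on $A$. Fix a closed ball $B\subset\Gamma$. Let $G_n$ be the event that $X$ stays in $\Gamma$ up to time $t_1$, stays in $\Gamma'\cap B(0,M2^n)$ up to time $t_n$, and satisfies $Y_n\in B$. We claim that, for $M$ large enough,
\[\inf_{x\in B}P_x(G_n)\ge c2^{-n\beta'}\qquad\mbox{for all large }n.\]
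Indeed, $\inf_BQ\ind_B>0$, and the supremum of $|X|$ on $[0,t_1]$ is tight. After time $t_1$, apply (\ref{main}) and (\ref{sup}) to $\Gamma'$. The first gives the lower bound $c2^{-n\beta'}$ without the constraint on $|X|$. The second shows that this constraint removes at most $CM^{-\delta}2^{-n\beta'}$. If $\Gamma'=\R^d$, use scaling and Lemma \ref{basic}(i) instead.

Increase $M$ so that $B\subset B(0,M)$, and fix $j$ with $2^j\eta>M$. On $G_n$ there is no jump in $2^{n+j}A$ before $t_n$. Insert one such jump $2^{n+j}z$ during $[0,t_1]$. From then until $t_n$, the new path lies in $\Gamma'\cap B(2^{n+j}z,2^{n+j}\eta)\subset\Gamma$. It satisfies $|Y_k|>M$ for $1\le k\le n$, and $Y_n$ lies in the compact subset $B+2^jA$ of $\Gamma$. From that set, the chain enters $B$ in one step with probability at least $c$. So the first return time $\tau$ of the killed chain to $B$ satisfies
\[\inf_{x\in B}P_x(\tau=n+1)\ge c2^{-n(\alpha+\beta')}\qquad\mbox{for all large }n.\]
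Hence there is $\gamma\in(0,\alpha+\beta')$ with $\inf_{x\in B}E_x(2^{\gamma\tau};\tau<\infty)\ge1$. Summing over successive returns gives $\sum_n2^{\gamma n}Q^n\ind_B(x)=\infty$ for $x\in B$. Thus $E_x(T^{\gamma/\alpha})=\infty$, and $\beta\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thtail}$]
If $\supp\sigma$ meets $\Gamma$, then Lemma \ref{strict} applies with $\Gamma'=\R^d$ and a compact set $A\subset\Gamma$. This gives (H1).

By Lemma \ref{concl}, it remains to find a weight satisfying (\ref{good}). Under (H1), $(1+|x|)^\gamma$ is a weight for $\beta<\gamma<\alpha$. Under (H2), it is a weight for every $\gamma>\beta$, because $z\in\supp\nu$ and $x+z\in\Gamma$ imply $|x|\ge c|z|$. In both cases (\ref{drift}) with $V=1$ gives (\ref{lyap}), and Lemma \ref{gap} gives (\ref{good}).

Assume (H3). For $J\subset[m]=\{1,\dots,m\}$, let $\Gamma^J=\{\ell_i>0,\,i\notin J\}$, and let $\beta_J$ be its exponent, with $\beta_{[m]}=0$. These cones are convex, so they satisfy (\ref{irr}). For $\eps>0$ put
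\[w(J)=\beta-\beta_J+\eps|J|,\qquad J(x,r)=\{i:\ell_i(x)>r\},\qquad V(x)=\exp\int_1^\infty w(J(x,r))\frac{dr}r.\]
The set function $w$ is increasing and $w(\emptyset)=0$. We show by induction on $m$, in all dimensions at once, that \emph{for all small $\eps$, $V$ is a weight satisfying $(\ref{good})$}. The case $m=0$, with no killing and $V=1$, is trivial.

Both $V(X)$ and $T$ depend only on the orthogonal projection of $X$ onto $(\bigcap_i\ker\ell_i)^\perp$. The projected process inherits our assumptions, so we may suppose that $\bigcap_i\ker\ell_i=\{0\}$. The sets $J(x,r)$ and $J(x+z,r)$ coincide for $r$ outside $m$ intervals of length at most $C|z|$. From this and the monotonicity of $w$, (W1) follows.

\emph{Proof of} (W2). Let $S_\pm(z)=\{i:\pm\ell_i(z)>0\}$. After discarding a $\nu$-null set, we may assume that $\ell_i(z)\le-c_0|z|$ for $i\in S_-(z)$, and that the points with the same sets $S_\pm$ as $z$ have positive $\nu$-measure. Let $A$ be a compact set of such points with $\nu(A)>0$. We claim that
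\[\beta_J<\alpha+\beta_{J\cup S_+(z)}\qquad\mbox{whenever }J\supset S_-(z).\]
This is trivial if $S_+(z)\subset J$. Otherwise it is Lemma \ref{strict} for $\Gamma^J\subset\Gamma^{J\cup S_+(z)}$. Indeed, the forms defining the larger cone vanish on $A$, those indexed by $S_+(z)$ are positive on $A$, and the induction hypothesis and Lemma \ref{concl} apply to the larger cone. There are finitely many cases. So for small $\eps$ there is $\kappa<\alpha$ with
\[w(J\cup S_+(z))-w(J)\le\kappa\qquad\mbox{whenever }J\supset S_-(z).\]
Now let $x+z\in\Gamma$. Then $\ell_i(x)>c_0|z|$ for $i\in S_-(z)$. So for $r\le c_0|z|$ we have $J(x,r)\supset S_-(z)$ and $J(x+z,r)\subset J(x,r)\cup S_+(z)$. These values of $r$ contribute at most $\kappa\log^+(c_0|z|)$ to $\log V(x+z)-\log V(x)$. The values $r>c_0|z|$ at which the two sets differ have bounded $dr/r$-measure. This proves (W2).

\emph{Proof of} (\ref{lyap}). Fix $N$, and let $x_k\in\Gamma$, $|x_k|\to\infty$, realise the upper limit in (\ref{lyap}). Along a subsequence, there is $J\neq\emptyset$ such that $\ell_i(x_k)\to\infty$ for $i\in J$, while $\ell_i(x_k)$ stays bounded for $i\notin J$. Let $V^J$ be the weight built for $\Gamma^J$ with the same $\eps$. Its set function is $J'\mapsto w(J\cup J')-w(J)$. Hence, if $\min_{i\in J}\ell_i(y)\ge1\vee\max_{i\notin J}\ell_i(y)$,
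\[V(y)=V^J(y)U(y),\qquad\mbox{where }U(y)=\exp\int_1^\infty w(J\cap J(y,r))\frac{dr}r.\]
Uniformly for $|z|\le M$, we have $U(x_k+z)/U(x_k)\to1$, and $U(2^{-N}(x_k+z))=2^{-Nw(J)}U(x_k+z)$ for large $k$. Now use (\ref{ui}), the inclusion $\Gamma\subset\Gamma^J$, and (\ref{good}) for $\Gamma^J$. We obtain
\[\limsup_k\frac{Q^NV(x_k)}{V(x_k)}\le C2^{-Nw(J)}2^{-N\beta_J}\le C2^{-N(\beta+\eps)},\]
with $C$ independent of $N$. So (\ref{lyap}) holds for large $N$, and Lemma \ref{gap} completes the induction.
\end{proof}

\section{Killed or conditioned stable processes as ssMp}\label{three}

Let $T_n$ be the first exit time from $\{x\in\Gamma:|x|<n,\ \mathrm{dist}(x,\Gamma^c)>1/n\}$. By quasi-left-continuity, $T_n\uparrow T$ almost surely under $P_x$. We understand generators in the martingale sense: $\mathcal K$ is the generator of a process in $\Gamma$ if, for all $f\in C_b^2(\R^d)$ and all $n$,
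\[f(X_{t\wedge T_n})-\int_0^{t\wedge T_n}\mathcal Kf(X_s)\,ds\]
is a local martingale. For a MAP we use the time change of this property, with test functions $F(r,\theta)=f(e^r\theta)$.

\subsection{The killed process}

Let $\p_x$ be the law of $(X,P_x)$ killed at time $T$. This is an ssMp. Let $H:\Gamma\to(0,\infty]$ be homogeneous of degree $\gamma$, and extend it by 0 outside $\Gamma$. At the points $x\in\Gamma$ where
\begin{equation}\label{conv}
H(x)<\infty\quad\mbox{and}\quad\int(1\wedge|z|)\,|H(x+z)-H(x)|\,\nu(dz)<\infty,
\end{equation}
we define
\[\mathcal K^Hf(x)=\mathcal Af(x)+\int\big(f(x+z)-f(x)\big)\Big(\frac{H(x+z)}{H(x)}-1\Big)\nu(dz).\]
If $H$ is excessive for $P^\Gamma_t$, its Doob transform $\p^H$ is an ssMp on $\{x\in\Gamma:H(x)<\infty\}$. For bounded stopping times $\tau$ and $A\in\mathcal F_\tau$, it satisfies (see \cite[Chap.~11]{CW})
\begin{equation}\label{doob}
\p_x^H(A,\tau<\zeta)=H(x)^{-1}E_x(H(X_\tau);A,\tau<T).
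\end{equation}
We have little information on the regularity of the functions $H$ used below, so the following statement requires none.

\begin{theorem}\label{thgen}
{\rm(i)} The killed process has generator $\mathcal K^{\ind_\Gamma}f-kf$, where $k(x)=\nu(\Gamma^c-x)$.

\noindent{\rm(ii)} Suppose that $H$ is excessive, and that $\p_x^H(t\wedge T_n<\zeta)=1$ for all $t,n$ and all $x$ with $H(x)<\infty$. Then $(X,\p^H_x)$ spends no time at points where $(\ref{conv})$ fails, and its generator is $\mathcal K^H$.
\end{theorem}
\begin{proof}
Under $P_x$, the process $N_t=f(X_{t\wedge T_n})-f(x)-\int_0^{t\wedge T_n}\mathcal Af(X_s)ds$ is a purely discontinuous martingale with bounded jumps. Up to time $T_n$, the cone can only be left by a jump. By the compensation formula, killing therefore subtracts $\int f(x+z)\ind_{\Gamma^c}(x+z)\nu(dz)$ from $\mathcal Af(x)$. This is (i).

In (ii), $Z_t=H(X_{t\wedge T_n})$ is a c\`adl\`ag $P_x$-supermartingale. By (\ref{doob}) it has constant mean. So it is a martingale, and $Z/Z_0$ is the density process of the stopped laws. We use Girsanov's theorem in the following form \cite[III.3.11, III.3.14]{JS}. If $N$ is a local martingale with bounded jumps, then $[N,Z]$ has locally integrable variation, and $N-\int Z_-^{-1}d\langle N,Z\rangle$ is a local martingale under the new law.

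First take for $N$ the compensated sum of the variables $1\wedge|\Delta X_s|$, $s\le t\wedge T_n$. The compensator of the variation of $[N,Z]$ is then finite. This says that (\ref{conv}) holds at $X_s$ for a.e.\ $s<T_n$. Next take the martingale $N$ defined above. Then
\[\langle N,Z\rangle_t=\int_0^{t\wedge T_n}\!\!\int\big(f(X_s+z)-f(X_s)\big)\big(H(X_s+z)-H(X_s)\big)\nu(dz)\,ds,\]
which gives (ii).
\end{proof}

For $\theta\in\Gamma\cap\mathbb S^{d-1}$, let $\pi(\theta;dy,d\phi)$ be the image of the restriction of $\nu$ to $\Gamma-\theta$ under the map $z\mapsto(y,\phi)$ given by $\theta+z=e^y\phi$. Put $l(z)=z\ind_{\{|z|<1\}}$ and $DF=\theta\,\partial_rF+\nabla_\theta F$.

\begin{coro}\label{cormap}
In case {\rm(ii)} of Theorem $\ref{thgen}$, the MAP $(\ref{lamp})$ has generator
\begin{multline*}
\mathcal L^HF(r,\theta)=\langle a^H(\theta),DF(r,\theta)\rangle\\
+\int\big[F(r+y,\phi)-F(r,\theta)-\langle l(e^y\phi-\theta),DF(r,\theta)\rangle\big]\,e^{\gamma y}\frac{H(\phi)}{H(\theta)}\,\pi(\theta;dy,d\phi),
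\end{multline*}
where $a^H(\theta)=a+\int l(z)\big(H(\theta+z)/H(\theta)-1\big)\nu(dz)$. The MAP of the killed process has generator $\mathcal L^{\ind_\Gamma}F-k(\theta)F$, with $\gamma=0$.
\end{coro}
\begin{proof}
The time change multiplies the generator by $|x|^\alpha$. By scaling, $e^{\alpha r}\mathcal K^Hf(e^r\theta)=\mathcal K^H[f(e^r\cdot)](\theta)$ and $e^{\alpha r}k(e^r\theta)=k(\theta)$. The gradient of $f(e^r\cdot)$ at $\theta$ is $DF(r,\theta)$. It remains to collect the terms and change variables.
\end{proof}

\subsection{The process conditioned to stay in the cone}

\begin{theorem}\label{thup}
Assume one of {\rm(H1)--(H3)} and put $\p_x^\uparrow=\p_x^h$. For every $x\in\Gamma$ and $s\ge0$, the law $P_x(\,\cdot\,|\,T>t)$ converges to $\p_x^\uparrow$ in total variation on $\mathcal F_s$, as $t\to\infty$. The process $(X,\p_x^\uparrow)$ is an ssMp with infinite lifetime. Its MAP has generator $\mathcal L^h$, with $\gamma=\beta$.
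\end{theorem}
\begin{proof}
The lifetime is infinite by (\ref{inv}), so Corollary \ref{cormap} applies. On $\mathcal F_s$, the conditioned law has density $\ind_{\{s<T\}}P_{X_s}(T>t-s)/P_x(T>t)$ with respect to $P_x$. By Theorem \ref{thtail}, this converges to $\ind_{\{s<T\}}h(X_s)/h(x)$, which has mean 1. Scheff\'e's lemma concludes the proof.
\end{proof}

\subsection{The process conditioned to hit 0 continuously}

Here we assume that $d\ge2$ or $\Gamma=(0,\infty)$, and that the \emph{dual} process satisfies one of (H1)--(H3). Let $\hat\beta,\hat h,\hat\varphi$ be given by Theorem \ref{thtail}, and define
\[\chi=d+\hat\beta-\alpha,\qquad g_t(x)=\int_t^\infty\hat\varphi_s(x)\,ds,\qquad g=g_0.\]
Fix a nonempty open set $U$ with compact closure in $\Gamma$. Let $\tau_\eps$ be the first entrance time into $\eps U$.

\begin{theorem}\label{thdown}
The function $g$ is excessive, positive, finite almost everywhere, and homogeneous of degree $-\chi$. Let $g(x)<\infty$ and put $\p_x^\searrow=\p_x^g$.
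\begin{itemize}
\item[\rm(i)] Under $\p_x^\searrow$, the lifetime has density $t\mapsto\hat\varphi_t(x)/g(x)$, and $X_{\zeta-}=0$ a.s. The MAP of this ssMp has generator $\mathcal L^g$, with $\gamma=-\chi$.
\item[\rm(ii)] There is $c_U\in(0,\infty)$ such that $P_x(\tau_\eps<T)\sim c_Ug(x)\eps^\chi$ as $\eps\to0$. Moreover,
\[\lim_{\eps\to0}P_x(A,t<\tau_\eps\,|\,\tau_\eps<T)=\p_x^\searrow(A,t<\zeta),\qquad t>0,\ A\in\mathcal F_t.\]
\end{itemize}
\end{theorem}
\begin{proof}
The function $\varrho_x(s)=s^{-(d+\hat\beta)/\alpha}P_x(T>s/4)$ is nonincreasing and integrable at infinity. This is clear if $d\ge2$; for the half-line, use $\beta+\hat\beta=\alpha$ \cite{Bi}. By (\ref{inv}) for the dual process, $P_t^\Gamma\hat\varphi_s=\hat\varphi_{s+t}$. By the Markov property, $p^\Gamma_{s/2}(x,\cdot)\le Cs^{-d/\alpha}P_x(T>s/4)$. Integrating (\ref{main}) for the dual process against $p^\Gamma_{s/2}(x,\cdot)$, we get
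\begin{equation}\label{local}
\hat\varphi_s(x)\le C\varrho_x(s),\qquad|p_s^\Gamma(x,y)-\hat h(y)\hat\varphi_s(x)|\le C\varrho_x(s)|y|^{\hat\beta+\delta}s^{-\delta/\alpha}.
\end{equation}
Hence $g_t<\infty$ for $t>0$. As $\int\hat h\hat\varphi_s=1$, the integral $\int_0^1\hat\varphi_s\,ds$ is finite a.e., and so is $g$. The relation $P_t^\Gamma g=g_t$ shows that $g$ is excessive and gives the law of $\zeta$. Homogeneity follows from the form of $\hat\varphi_s$.

(i) By (\ref{doob}), given $\zeta=t$, the law of the path on $\mathcal F_v$, $v<t$, has density $\ind_{\{v<T\}}\hat\varphi_{t-v}(X_v)/\hat\varphi_t(x)$ with respect to $P_x$. Let $0<s<s'<t/2$ and $\eta>0$. Then
\begin{multline*}
\hat\varphi_t(x)\,\p_x^\searrow\Big(\sup_{[t-s',t-s]}|X|>\eta\,\Big|\,\zeta=t\Big)\\
=\int p^\Gamma_{t-s'}(x,y)\,E_y\Big(\hat\varphi_s(X_{s'-s});\sup_{[0,s'-s]}|X|>\eta,\,T>s'-s\Big)dy.
\end{multline*}
Bound $p^\Gamma_{t-s'}(x,y)$ by $C_t\hat P_y(T>t/4)$, and reverse time under Lebesgue measure \cite[Chap.~II]{Be}. The right side is then at most
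\[C_t\int\hat\varphi_s(z)\,\hat P_z\Big(\sup_{[0,s'-s]}|X|>\eta,\,T>s'-s+t/4\Big)dz.\]
Fix $y_0\in\Gamma$. By (\ref{main}), the last integral is the limit as $\eps\to0$ of
\[\hat h(\eps y_0)^{-1}\hat P_{\eps y_0}\Big(\sup_{[s,s']}|X|>\eta,\,T>s'+t/4\Big).\]
By (\ref{sup}), it is at most $C_t\eta^{-\delta}(s')^{\delta/\alpha}$. Letting $s\to0$ and then $s'\to0$ shows that $X_{\zeta-}=0$. In particular $T_n<\zeta$ a.s., so Corollary \ref{cormap} applies.

(ii) Put $u_\eps(y)=P_y(\tau_\eps<T)=u_1(y/\eps)$ and $\psi=u_1-P_1^\Gamma u_1$. Since $P_s^\Gamma\ind_U$ is bounded below on $\overline U$ for $1\le s\le2$, the strong Markov property gives
\[0\le\psi(y)\le P_y(\tau_1\le1,\tau_1<T)\le CP_2^\Gamma\ind_U(y).\]
It follows that $P_n^\Gamma u_1\le C\sum_{k\ge n+2}P_k^\Gamma\ind_U$, which tends to 0 by (\ref{local}). So $u_1=\sum_{k\ge0}P_k^\Gamma\psi$. By scaling, for $t>0$,
\[\eps^{-\chi}P_t^\Gamma u_\eps(x)=\int m_\eps(y)\psi(y)\,dy,\qquad m_\eps(y)=\eps^{\alpha-\hat\beta}\sum_{k\ge0}p^\Gamma_{t+k\eps^\alpha}(x,\eps y).\]
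By (\ref{local}) and convergence of Riemann sums, $m_\eps\to g_t(x)\hat h$ uniformly on bounded sets. The integral $\int m_\eps P_2^\Gamma\ind_U$ equals $\int_Um_\eps$ with the terms $k=0,1$ removed. It therefore tends to $g_t(x)\int_U\hat h=g_t(x)\int\hat hP_2^\Gamma\ind_U$. The generalised dominated convergence theorem yields
\begin{equation}\label{late}
\eps^{-\chi}P_t^\Gamma u_\eps(x)\to c_Ug_t(x),\qquad c_U=\int\hat h\psi.
\end{equation}
Here $c_U$ is finite by the bound on $\psi$, and it is positive because $u_1=1$ on $U$.

It remains to control early visits. We have
\[0\le u_\eps(x)-P_t^\Gamma u_\eps(x)\le P_x(\tau_\eps\le t,\tau_\eps<T)\le C\eps^\chi g(x)\,\p_x^\searrow(\tau_\eps\le t).\]
The last step uses (\ref{doob}) and the bound $g\ge c\eps^{-\chi}$ on $\eps\overline U$. On $\{t<\zeta\}$ the path is bounded away from 0 up to time $t$. Thus $\limsup_\eps\p_x^\searrow(\tau_\eps\le t)\le\p_x^\searrow(\zeta\le t)$, which tends to 0 with $t$. Together with (\ref{late}), this proves that $\eps^{-\chi}u_\eps\to c_Ug$ on $\{g<\infty\}$.

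Finally, by (\ref{late}) and Scheff\'e's lemma, $\eps^{-\chi}u_\eps(X_t)\ind_{\{t<T\}}\to c_Ug(X_t)\ind_{\{t<T\}}$ in $L^1(P_x)$. Since $P_x(A,t<\tau_\eps<T)=E_x(u_\eps(X_t);A,t<\tau_\eps\wedge T)$, the last claim follows.
\end{proof}

For $\Gamma=(0,\infty)$ we have $\beta=\alpha\rho$ and $-\chi=\alpha\rho-1$. The three generators are then those of Corollaries 1, 2 and 3 of \cite{CC}, the killing rate being $\nu((-\infty,-1])$. In higher dimensions we single out two cases.

\begin{coro}\label{corweyl}
Let $d\ge2$. The conclusions of Theorems $\ref{thtail}$, $\ref{thup}$ and $\ref{thdown}$ hold in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\sigma$ has full support and $\Gamma$ is any cone;
\item[\rm(b)] the coordinates of $X$ are independent strictly $\alpha$-stable processes, none of them monotone, and $\Gamma=\{x_1<\dots<x_d\}$.
\end{itemize}
\end{coro}
\begin{proof}
Lemma \ref{basic} gives (\ref{irr}). Both $X$ and its dual satisfy (H1) in case (a), and (H3) in case (b).
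\end{proof}

\section{Stable processes which cannot be conditioned}\label{counter}

We now show that the inequality in (H1) cannot be weakened, and that the condition on $\sigma$ in (H3) cannot be dropped. In both examples, a surviving path makes a huge early jump with a probability bounded away from zero. This mechanism is known for heavy-tailed random walks \cite{DW}. For a stable process, the proof of Lemma \ref{strict} shows that exact scaling tends to rule it out. We therefore let the jump directions accumulate slowly at the boundary.

\begin{theorem}\label{thcounter}
Let $\alpha\in(0,2)$. There are symmetric $\alpha$-stable processes and connected cones with
\begin{itemize}
\item[\rm(a)] $d=2$, $\Gamma=\{0<x_2<x_1\}$ and $\beta=3\alpha/2$,
\item[\rm(b)] $d=3$ and $\beta=\alpha$,
\end{itemize}
such that in both cases, for every $x\in\Gamma$, as $t\to\infty$,
\[P_x(T>t)\asymp t^{-\beta/\alpha}(\log t)^{-2}\qquad\mbox{and}\qquad\liminf_{t\to\infty}P_x(|X_1|\ge t^{1/\alpha}\,|\,T>t)>0.\]
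In particular, the laws of $X_1$ given $T>t$ are not tight along any sequence $t\to\infty$.
\end{theorem}
\begin{proof}
Write $x=(x_1,x')\in\R\times\R^{d-1}$ and $X=(X^1,X')$. We take $\Gamma=\{x_1>0,\,x'/x_1\in D\}$, and the process with generator $\Lambda\mathcal A_0+\mathcal A_1$, where
\begin{align*}
\mathcal A_0f(x)&=\mathrm{p.v.}\!\int_{\R^{d-1}}[f(x_1,x'+v)-f(x)]\,|v|^{1-d-\alpha}dv,\\
\mathcal A_1f(x)&=\sum_{k\ge20}k^{-3}\;\mathrm{p.v.}\!\int_\R[f(x_1+z,x'+zs_k)-f(x)]\,|z|^{-1-\alpha}dz.
\end{align*}
The constant $\Lambda$ will be large. The remaining data, and an auxiliary function $\omega$, are
\begin{align*}
\mbox{(a)}\quad&s_k=-2^{-k},&&D=(0,1),&&\omega(y)=y_+^{\alpha/2};\\
\mbox{(b)}\quad&s_k=(1/k,0),&&D=B(0,1)\setminus\Big(\{0\}\cup\bigcup_{k\ge20}\overline B(s_k,2^{-k})\Big),&&\omega(y)=1.
\end{align*}
In both cases $\Gamma$ is open and connected. Also $\omega$ is harmonic in $D$ for the isotropic stable process, and $z\mapsto\omega(y+zs_k)$ is nonincreasing. If $y\in D$, $z>0$ and $(1+z,y+zs_k)\in\Gamma$, then $z<2^{k+1}$. Indeed, we need $y>z2^{-k}$ in case (a), and $|y-s_k|>(1+z)2^{-k}$ in case (b). Hence
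\begin{equation}\label{rare}
\sum_kk^{-3}\ind_\Gamma(1+z,y+zs_k)\le C\log^{-2}(e+z),\qquad y\in D,\ z>0.
\end{equation}

\emph{Upper bound.} Let $\Psi(t)=(1+t)^{-1}\log^{-2}(e+t)$. It is decreasing, and satisfies $\Psi'\ge-2\Psi$ and
\begin{equation}\label{subexp}
\int_1^\infty\Psi(t/v)\Psi(v)\frac{dv}v\le C\Psi(t),\qquad t\ge0.
\end{equation}
For $t\le1$ this is clear. For $t>1$, the range $v>t$ contributes at most $\int_t^\infty\Psi(v)dv/v\le C\Psi(t)$. The ranges $[1,\sqrt t]$ and $[\sqrt t,t]$ contribute equally. On the first of them $\Psi(t/v)\le Cv\Psi(t)$, and $\Psi$ is integrable.

Put $W(t,x)=\omega(x')\Psi(tx_1^{-\alpha})\ind_\Gamma(x)$. We claim that $(\Lambda\mathcal A_0+\mathcal A_1)W\le\partial_tW$ in $\Gamma$, for large $\Lambda$. By scaling, we may take $x=(1,y)$ with $y\in D$. Since $\omega$ is harmonic and $\omega\le1$ on $D$,
\[\mathcal A_0W(t,x)=-\Psi(t)\int_{D^c}\omega(v)|v-y|^{1-d-\alpha}dv\le-cW(t,x).\]
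Next, the function $\psi(z)=\Psi(t(1+z)^{-\alpha})$ is nondecreasing on $(-1,\infty)$, and $|\psi''|\le C\Psi(t)$ on $[-1/2,1/2]$. The opposite monotonicities of $\psi$ and $z\mapsto\omega(y+zs_k)$ give
\[W(t,1+z,y+zs_k)-W(t,1,y)\le\Psi(t)\big[\omega(y+zs_k)-\omega(y)\big]+\omega(y)R_k(z),\]
where
\[R_k(z)=\begin{cases}0,&z\le-1/2,\\ \psi(z)-\psi(0),&|z|<1/2,\\ \psi(z)\ind_\Gamma(1+z,y+zs_k),&z\ge1/2.\end{cases}\]
The bracket has principal value integral zero. The range $|z|<1/2$ contributes at most $CW$. So does the range $z\ge1/2$, by (\ref{rare}) and (\ref{subexp}) with $v=(1+z)^\alpha$. Thus $\mathcal A_1W\le CW$. As $\partial_tW\ge-2W$ at $(1,y)$, the claim follows.

It\^o's formula up to time $T_n$ and Fatou's lemma now give $E_x(\omega(X_t');T>t)\le W(t,x)$. In case (b) this is the required upper bound. In case (a), comparison with the half-plane $\{x'>0\}$, whose exponent is $\alpha/2$, gives $P_v(T>t)\le C\omega(v')t^{-1/2}$. Hence $P_x(T>2t)\le Ct^{-1/2}W(t,x)$, as required.

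\emph{Lower bound.} Fix $x\in\Gamma$ and $r<|x'|/4$ with $B(x,r)\subset\Gamma$. Let $R=Mt^{1/\alpha}$, where $M\ge2$ will be chosen below. By Lemma \ref{basic}, $X$ stays in $B(x,r)$ during $[0,1]$ with positive probability. Insert one jump $z(1,s_k)$ with $R\le z\le2R$ and $R^2\le2^k\le R^4$. The resulting event has probability at least $ct^{-1}(\log t)^{-2}$. On it, from the jump until time 1, the path stays among the points
\[v=y+z(1,s_k),\qquad y\in B(x,r),\]
and $|v|\ge t^{1/\alpha}$. Both remaining claims of the theorem will follow once we show that, for large $t$, these points lie in $\Gamma$ and satisfy $P_v(T>t)\ge ct^{-1/2}$ in case (a), and $P_v(T>t)\ge1/4$ in case (b).

In case (a), $v_1\ge R$ and $x'/2\le v'\le2x'$. The path stays in $\Gamma$ as long as $X'>0$ and $|X-v|\le R/3$. Apply (\ref{main}) and (\ref{sup}) to the half-plane $\{x'>0\}$, from the point $(0,v')$. For large $M$, this event lasts until time $t$ with probability at least $ct^{-1/2}$.

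In case (b), we first need a hitting estimate for $Z=X'-sX^1$, uniformly in $|s|\le1$:
\begin{equation}\label{hit}
P\Big(\inf_{u\ge0}|Z_u|\le\lambda|Z_0|\Big)\le C\lambda^{\delta_0},\qquad Z_0\neq0,\quad\delta_0=\min(\alpha,2-\alpha)/2.
\end{equation}
By scaling, assume that $|Z_0|=1$ and $\lambda<1/2$. A visit to $\overline B(0,\lambda)$ before time $\eta$ has probability at most $C\eta$. The planar process $Z$ has an independent isotropic component, so its density at time $u$ is at most $Cu^{-2/\alpha}$. After a visit, it stays in $B(0,2\lambda)$ for a time $\lambda^\alpha$ with probability at least $c$. So a visit after time $\eta$ has probability at most $C\lambda^{2-\alpha}\int_\eta^\infty u^{-2/\alpha}du$. The choice $\eta=\lambda^{\alpha/2}$ proves (\ref{hit}).

Put $Z^j=X'-s_jX^1$. Under $P_v$, we have $Z_0^j=y'-s_jy_1+z(s_k-s_j)$. For $j\ne k$, $|s_k-s_j|\ge\frac12\max(j^{-2},k^{-2})$, and $k\le4\log_2R$. So for large $t$,
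\[|Z_0^k|\ge|x'|/2\qquad\mbox{and}\qquad|Z_0^j|\ge R/(4j^2),\quad j\ne k.\]
Choose $j_0\ge20$ so large that the bounds in (\ref{hit}) for $\lambda=12j^22^{-j}$, $j>j_0$, add up to less than $1/4$. Put $\eps=1/(8j_0)$, and choose $M$ so that $\sup_{u\le t}|X_u-v|\le\eps R$ with probability at least $3/4$.

On this event, for large $t$, we have $R/2\le X^1\le3R$ and $|X'|/X^1\le3\eps$ up to time $t$. So $X'/X^1$ stays in the unit disc and avoids the discs $\overline B(s_j,2^{-j})$ with $j\le j_0$. It can enter a disc with $j>j_0$ only if $|Z^j|\le3R2^{-j}$. By (\ref{hit}), this has total probability at most $1/4+CR^{-\delta_0}$, the last term coming from $j=k$. Since $v'\ne0$, (\ref{hit}) also shows that $X'$ never hits 0. The same inequalities show that $v\in\Gamma$, and we conclude that $P_v(T>t)\ge1/4$ for large $t$.
\end{proof}

\end{document}
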